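\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\noindent{\bf The smallest inradius of the lemniscate of a polynomial
of large degree with zeros in the unit disk}\\
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
Let $f$ be a monic polynomial of degree $n$ with zeros in the closed unit
disk, and let $\rho(f)$ be the radius of the largest disk inside the set
$\{|f|<1\}$. The problem of minimizing $\rho(f)$ goes back to Erd\H{o}s,
Herzog and Piranian (1958). Geng and Qiu (2026) showed that the minimum is
asymptotic to $\pi/(2n)$. We solve the problem exactly for all
sufficiently large $n$:
\[\rho(f)\ge \rho(z^n-1),\]
with equality only for $f=z^n-\lambda$, $|\lambda|=1$. We also show that
if $\rho(f)\le\theta\pi/n$ with a fixed $\theta<1$, then $f$ is
exponentially close to one of these binomials. The last statement fails
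for $\theta=1$.}\\

\noindent{\bf 1. Introduction. Main results}

\medskip

In 1958, P. Erd\H{o}s, F. Herzog and G. Piranian \cite[Problem 3]{EHP}
raised the question of how large a disk must fit into the set
$E(f)=\{z:|f(z)|<1\}$ when
\begin{equation}\label{class}
 f(z)=\prod_{k=1}^n(z-z_k),\qquad |z_1|\le1,\ \dots,\ |z_n|\le 1.
\end{equation}
Denote by $\rho(f)$ the inradius of $E(f)$, that is, the largest radius of
an open disk contained in it. Let $\rho_n$ be the infimum of $\rho(f)$ over
the class (\ref{class}). The example $z^n-1$ shows that
$\limsup n\rho_n\le\pi/2$.

In 1961, Ch. Pommerenke \cite{Pom} proved that $\rho_n\ge(2en^2)^{-1}$.
M. Krishnapur, E. Lundberg and K. Ramachandran \cite{KLR} improved this in
2025 to $\rho_n\ge c/(n\sqrt{\log n})$. The bound $\rho_n\ge(\log2)/n$, of
the correct order, appeared in 2026 (see \cite{Bloom}, \cite{GQ}). Then
Y. Geng and D. Qiu \cite{GQ} found the asymptotic constant:
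\begin{equation}\label{GQ}
 \lim_{n\to\infty}n\rho_n=\frac{\pi}{2}.
\end{equation}

Relation (\ref{GQ}) does not give the value of $\rho_n$ or identify the
extremal polynomials. To our knowledge, both questions have remained open.
For the companion problem from \cite{EHP}, on the maximal length of the
curve $|f|=1$, the extremality of $z^n-1$ was proved by T. Tao \cite{Tao}
for large $n$, and a proof for all $n$ is given by T. Zhang \cite{Zhang}.

Here we answer both questions on the inradius for large degrees. Put
\[R_n:=\rho(z^n-1).\]

{\bf Theorem 1.} {\it There is $n_0$ such that every polynomial
$(\ref{class})$ of degree $n\ge n_0$ satisfies $\rho(f)\ge R_n$. Equality
holds if and only if $f(z)=z^n-\lambda$ with $|\lambda|=1$. In particular,}
\begin{equation}\label{value}
 \rho_n=R_n=\frac{\pi}{2(n+1)}\Big(\frac{\pi}{n+1}\Big)^{1/n}+O(n^{-3}).
\end{equation}

Thus the next term after (\ref{GQ}) is given by
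\[n\rho_n=\frac{\pi}{2}\Big(1-\frac{\log(en/\pi)}{n}\Big)
+O\Big(\frac{\log^2n}{n^2}\Big).\]

We derive Theorem 1 from a quantitative statement. Let $\|p\|$ be the
largest modulus of a coefficient of a polynomial $p$, and let
\[d(f):=\min_{|\lambda|=1}\|f-(z^n-\lambda)\|.\]

{\bf Theorem 2.} {\it {\rm(a)} For each $\theta\in(0,1)$ there are $c>0$
and $n_1$ such that, for polynomials $(\ref{class})$ of degree $n\ge n_1$,
\begin{equation}\label{rigid}
 \rho(f)\le\frac{\theta\pi}{n}\quad\Longrightarrow\quad d(f)\le e^{-cn}.
\end{equation}

{\rm(b)} There are absolute constants $C$ and $n_0$ such that, for all
polynomials $(\ref{class})$ of degree $n\ge n_0$,}
\begin{equation}\label{stab}
 \rho(f)\ge R_n+n^{-C}\min\{1,d(f)^2\}.
\end{equation}

Indeed, $d(f)=0$ exactly for the binomials $z^n-\lambda$, and their
lemniscates are rotations of one another. So (\ref{stab}) gives the first
two assertions of Theorem 1. The formula for $R_n$ in (\ref{value}) is
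elementary and is checked in Lemma 3.

The range of $\theta$ in (\ref{rigid}) is best possible. For even $n\ge6$,
the polynomial $f=(z^{n/2}-1)^2$ has $d(f)=2$, whereas
$\rho(f)=R_{n/2}<\pi/n$ by Lemma 3.

\medskip

{\bf Corollary 1.} {\it If $\rho(f)\le\theta\pi/n$ and $n$ is large, then
there is a regular $n$-gon inscribed in the unit circle such that exactly
one zero of $f$ lies within $2e^{-cn}$ of each vertex. Consequently,
polynomials $(\ref{class})$ with a multiple zero satisfy
$\rho(f)\ge(\pi-o(1))/n$, and the constant $\pi$ is sharp.}

\medskip

{\it Proof.} Take $\lambda$ from the definition of $d(f)$. On the circle of
radius $2e^{-cn}$ about a root of $z^n-\lambda$ we have
\[|z^n-\lambda|=(2+o(1))ne^{-cn},\qquad
|f-z^n+\lambda|\le(1+o(1))ne^{-cn},\]
and Rouch\'e's theorem applies. The example above gives the sharpness.

\medskip

{\bf Remark 1.} Our proof has a formula in common with M.A. Komarov's Newman type
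bound for the logarithmic derivative \cite{Kom}. There
${\rm Re}\,(zf'/f)$ is written as half the difference between $n$ and a sum
of $n$ positive Poisson kernels, and the proof splits according to the way
in which this sum departs from its mean value $n$. The same
representation appears in (\ref{poisson}) and gives the bound (\ref{M}). Our
proof splits according to frequency. If
the Poisson sum has a Fourier mode of order between $1$ and $n/2$ that is
not exponentially small, then $E(f)$ contains a disk of radius at least
$(\pi-o(1))/n$. Otherwise, positivity forces $f$ to be exponentially close
to a binomial, and a perturbation argument finishes the proof.

\smallskip

{\bf Remark 2.} Several ingredients are borrowed. The comparison of
$f$ with its reflected polynomial is used, for example, in \cite{Pen}. The
analytic logarithm, the one-sided bound for its derivative and the
smallness of its low-order terms also occur in \cite{GQ}, although we do
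not rely on (\ref{GQ}). Lemma 2 is a variant of the Wiman--Valiron method in
A.J. Macintyre's form \cite{Mac}. The general plan, stability followed by a
local analysis near $z^n-1$, is that of \cite{Tao}.

\smallskip

{\bf Remark 3.} The proof uses normal families, and we have not computed
$n_0$. Whether $\rho_n=R_n$ for every $n$ is not decided here.

\bigskip

\noindent{\bf 2. Lemmas}

\medskip

Passing from $f(z)$ to $e^{-in\alpha}f(e^{i\alpha}z)$ changes neither
$\rho(f)$ nor $d(f)$. So we assume from now on that $f(0)$ is real and
nonpositive, and write
\[f(z)=z^n-1+q(z),\qquad q(z)=\sum_{j=0}^{n-1}q_jz^j,\qquad 0\le q_0\le1.\]
Then $d(f)=\|q\|$. The reflected polynomial
\[f^*(z):=\prod_{k=1}^n(1-\bar z_kz)=\sum_{j=0}^nc_jz^j,\qquad
c_0=1,\quad c_j=\bar q_{n-j}\ \ (1\le j\le n-1),\]
has no zeros in the disk $D=\{|z|<1\}$. Let $g=\log f^*$ be the branch with
$g(0)=0$. Then
\begin{equation}\label{poisson}
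 {\rm Re}\,(zg'(z))=\frac12\Big(n-\sum_{k=1}^nP(z_k;z)\Big),\qquad
 P(v;z):={\rm Re}\,\frac{1+\bar vz}{1-\bar vz}>0.
\end{equation}
When all $|z_k|=1$, we have $g'=f'/f$, and (\ref{poisson}) is the identity
used in \cite{Kom}. Put $M(r):=\max_{|z|=r}|g(z)|$.

We recall Carath\'eodory's inequality: if $H$ is holomorphic in $D$,
${\rm Re}\,H\ge0$ and $H(0)$ is real, then all Taylor coefficients of $H$
have modulus at most $2H(0)$.

\medskip

{\bf Lemma 1.} {\it We have
\begin{gather}
 M(r)\le n\log\frac1{1-r}\qquad(0<r<1),\label{M}\\
 \log|f|\le{\rm Re}\,g\ \ \text{in }D,\qquad
 \log|f|\le{\rm Re}\,g-\frac{q_0}{6}\ \ \text{for }|z|\le\frac12,\label{compare}\\
 |q_j+\bar q_{n-j}|\le2q_0\sum_{i=0}^j|c_i|\qquad(1\le j\le n-1).\label{reflect}
\end{gather}}

{\bf Proof.} By (\ref{poisson}), the function $n-2zg'$ has positive real
part. Hence the $j$th Taylor coefficient of $g$ is at most $n/j$ in modulus,
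which gives (\ref{M}).

Let $B:=f/f^*=\prod b_k$, where $b_k=(z-z_k)/(1-\bar z_kz)$. The inequality
$\log|b_k|\le-(1-|b_k|^2)/2$ yields
\[\log|B(z)|\le-\frac12\sum_{k=1}^n(1-|z_k|^2)\,
\frac{1-|z|^2}{|1-\bar z_kz|^2}\le0,\qquad z\in D.\]
For $|z|\le1/2$ each kernel in this sum is at least $1/3$. Also,
\[\sum_{k=1}^n(1-|z_k|^2)\ge\sum_{k=1}^n(1-|z_k|)\ge1-\prod_{k=1}^n|z_k|=q_0.\]
This proves (\ref{compare}).

Finally, ${\rm Re}\,(1+B)\ge0$ and $1+B(0)=q_0$, so all Taylor coefficients
of $1+B$ are at most $2q_0$ in modulus. Comparing the coefficients of $z^j$
in $f+f^*=(1+B)f^*$, we obtain (\ref{reflect}).

\medskip

The next lemma concerns an arbitrary function $g\not\equiv0$ holomorphic in
$D$ with $g(0)=0$. By the three circles theorem, $\log M(r)$ is a convex
function of $\log r$. Its right derivative with respect to $\log r$, denoted
by $\nu(r)$, is finite and nondecreasing.

\medskip

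{\bf Lemma 2.} {\it Fix $r_0,\varepsilon\in(0,1)$. If $\rho>0$ is small
enough, depending only on $r_0$ and $\varepsilon$, and the set
$\{z\in D:{\rm Re}\,g(z)<0\}$ contains no disk of radius greater than
$\rho$, then}
\[\nu(r_0)\ge(1-\varepsilon)\frac{\pi r_0}{2\rho}.\]

{\bf Proof.} Suppose that this fails for a sequence of pairs $(g,\rho)$
with $\rho\to0$; we omit the index. Put $r'=(1-\varepsilon/2)r_0$ and
$N=\nu(r')$. Passing to a subsequence, we may assume that $N$ is bounded or
that $N\to\infty$.

If $N$ is bounded, then $M(r'/2)\ge2^{-N}M(r')$. Thus a subsequence of
$g/M(r')$ converges locally uniformly in $|z|<r'$ to a function that
vanishes at the origin but not identically. The real part of this limit is
negative on some closed disk. Eventually the same is true of
${\rm Re}\,g$, contrary to $\rho\to0$.

Now let $N\to\infty$. Put $\delta=N^{-1/2}$ and $T=N^{1/4}$, and define
\[t_0=\log r',\qquad t_{i+1}=t_i+2T/\nu(e^{t_i}),\]
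continuing as long as $\nu(e^{t_{i+1}})>(1+\delta)\nu(e^{t_i})$. All points
so obtained satisfy
\[t_i-t_0\le\frac{2T}{N}\sum_{l\ge0}(1+\delta)^{-l}\le4N^{-1/4}.\]
For large $N$ they therefore lie below $\log r_0$. As $\nu(r_0)<\infty$,
the process stops. We obtain an interval $[t_i,t_{i+1}]$ of length
$2T/\nu_*$, where $\nu_*:=\nu(e^{t_i})$, on which
$\nu_*\le\nu(e^t)\le(1+\delta)\nu_*$.

Let $t_*$ be its midpoint. Choose $z_*$ with $|z_*|=e^{t_*}$ and
$|g(z_*)|=M(e^{t_*})$. Then
\[\Phi(\zeta):=e^{-\zeta}\,\frac{g(z_*e^{\zeta/\nu_*})}{g(z_*)}\]
satisfies $\Phi(0)=1$ and $|\Phi|\le e^{\delta T}$ in the strip
$|{\rm Re}\,\zeta|\le T$. Since $T\to\infty$ and $\delta T\to0$, the
theorems of Montel and Liouville give $\Phi\to1$ locally uniformly. Along a
subsequence, therefore,
\[g(z_*e^{\zeta/\nu_*})/|g(z_*)|\to e^{\zeta+i\alpha}\]
for some real $\alpha$.

Fix $R<\pi/2$. The real part of the limit is negative on the disk
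$|\zeta-i(\pi-\alpha)|\le R$. On this disk
$\nu_*(e^{\zeta/\nu_*}-1)\to\zeta$ uniformly. So ${\rm Re}\,g<0$ on a disk
in the $z$-plane of radius
\[(R-o(1))\frac{|z_*|}{\nu_*}\ge(R-o(1))\frac{r'}{\nu(r_0)}
\ge\Big(\frac{2R}{\pi}-o(1)\Big)\frac{1-\varepsilon/2}{1-\varepsilon}\,\rho.\]
This exceeds $\rho$ when $R$ is close to $\pi/2$, and the contradiction
proves Lemma 2.

\medskip

We turn to the binomial. The set
\[E(z^n-1)=\{re^{i\vartheta}:\ 0<r^n<2\cos n\vartheta\}\]
consists of $n$ congruent petals. We call the one in the sector
$|\vartheta|<\pi/(2n)$ the principal petal. Below, $C$ stands for positive
absolute constants, which may change from line to line.

\medskip

{\bf Lemma 3.} {\it Put $U_n:=\frac{\pi}{2(n+1)}(\frac{\pi}{n+1})^{1/n}$.
Then $R_n\le U_n$ and $R_n=U_n+O(n^{-3})$. In particular, $R_n<\pi/(2n)$
for $n\ge3$. If $a$ is the center of a largest disk in the principal petal
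and $x={\rm Re}\,a$, then for large $n$}
\begin{equation}\label{eta}
 n^{-C}\le x^n\le C(\log n)/n.
\end{equation}

{\bf Proof.} A disk with center $a$ and radius $R$ lying in a petal covers
an arc of the circle $|z|=|a|$ of angular half-width at least $R/|a|$. Hence
\begin{equation}\label{arc}
 nR\le|a|\arccos(|a|^n/2)\le|a|(\pi-|a|^n)/2.
\end{equation}
The right-hand side is largest when $|a|^n=\pi/(n+1)$, where it equals
$nU_n$.

For the lower bound, take $y>0$ with $y^n=\pi/(n+1)$. Consider the points
$re^{i\vartheta}=y(1+\xi/n)$, where $\xi=u+iv$ and
\[|\xi|\le\frac{\pi-y^n}{2}-\frac{K}{n^2}.\]
With absolute implied constants,
\[n\vartheta=v+O\Big(\frac{|u|}{n}+\frac1{n^2}\Big),\qquad
\arccos\frac{r^n}{2}=\frac{\pi-y^n}{2}+O\Big(\frac{|u|}{n}+\frac1{n^2}\Big).\]
Also $|v|\le|\xi|-u^2/\pi$. It follows that
\[\arccos\frac{r^n}{2}-n|\vartheta|\ge\frac{K}{n^2}+\frac{u^2}{\pi}
-C\Big(\frac{|u|}{n}+\frac1{n^2}\Big),\]
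which is positive if $K$ is a sufficiently large absolute constant. So the
petal contains a disk of radius $U_n-O(n^{-3})$.

For a largest disk, (\ref{arc}) now gives
\[|a|(\pi-|a|^n)\ge\pi-C(\log n)/n.\]
Together with $|a|^n<2$, this implies $|a|\ge1-C(\log n)/n$ and
$|a|^n\le C(\log n)/n$. Since $x=|a|(1+O(n^{-2}))$, we arrive at
(\ref{eta}).

\medskip

On the scale $1/n$, the petal near its largest disk looks like the strip
$|{\rm Im}\,\xi|<\pi/2$. The last lemma describes perturbations of this
strip. Let $X$ be the real Banach space of bounded holomorphic functions in
$|\xi|<3$, with the supremum norm. For $\eta\in\mathbb R$ and $G\in X$ put
\[V:=-{\rm Re}\,G+\frac{\eta}{2}|G|^2.\]
Let $\mathcal R(\eta,G)$ be the largest radius of an open disk that is
centered on the segment $[-i/4,i/4]$ and lies in $\{|\xi|<3:V(\xi)<0\}$.

\medskip

{\bf Lemma 4.} {\it The function $\mathcal R$ is of class $C^\infty$ in a
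neighborhood of $(0,e^\xi)$ in $\mathbb R\times X$. If $(\eta,G)$ lies in
this neighborhood and $G$ is real on the real axis, then the extremal disk
is centered at $0$ and touches the set $V=0$ at two points $\xi_0$ and
$\bar\xi_0$. In this case the derivative of $\mathcal R$ in a direction
$Q\in X$ is
\begin{equation}\label{first}
 \mathcal R'[Q]=\frac1{2\gamma}\,{\rm Re}\Big\{
 \big(1-\eta\overline{G(\xi_0)}\big)Q(\xi_0)
 +\big(1-\eta G(\xi_0)\big)Q(\bar\xi_0)\Big\},
\end{equation}
where $\gamma=|\nabla V(\xi_0)|$. Here $\xi_0\to i\pi/2$ and $\gamma\to1$
as $(\eta,G)\to(0,e^\xi)$. Moreover, for real $\beta\to0$,}
\begin{equation}\label{second}
 \mathcal R(0,e^\xi+i\beta e^{\xi/2})=\frac\pi2+\kappa\beta^2+O(|\beta|^3),
 \qquad\kappa:=\frac14-\frac{\pi}{32}>0.
\end{equation}

{\bf Proof.} Write $\xi=u+iv$. At $(0,e^\xi)$ we have $V=-e^u\cos v$. By
the implicit function theorem, for nearby $(\eta,G)$ the part of $\{V<0\}$
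in the square $|u|,|v|\le2$ is given by $v_-(u)<v<v_+(u)$. The functions
$v_\pm$ depend smoothly on $(u,\eta,G)$ and are $C^2$-close to the
constants $\pm\pi/2$.

For $|\tau|\le1/4$, the functions $u^2+(v_\pm(u)-\tau)^2$ have positive
second derivative in $u$ and attain their minima near $u=0$. So the distances
$d_\pm(\tau)$ from $i\tau$ to the two graphs are smooth in $(\tau,\eta,G)$,
and $\partial_\tau d_\pm$ is close to $\mp1$. Thus
$\mathcal R=\max_\tau\min\{d_+,d_-\}$ is attained at the unique root $\tau$
of $d_+=d_-$. A second application of the implicit function theorem shows
that $\mathcal R$ is smooth.

If $G$ is real on the real axis, then $d_+(\tau)=d_-(-\tau)$. Hence the
root is $\tau=0$, and $\partial_\tau d_+=-\partial_\tau d_-$ there. Since
$\mathcal R=(d_++d_-)/2$, the variation of $\tau$ does not contribute to
$\mathcal R'$. A variation $Q$ of $G$ changes $V$ at the rate
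$-{\rm Re}\,((1-\eta\bar G)Q)$. At either point of contact the boundary
therefore moves outward with normal velocity
$\gamma^{-1}{\rm Re}\,((1-\eta\bar G)Q)$. Averaging over the two points
gives (\ref{first}).

For $\eta=0$ and $G=e^\xi+i\beta e^{\xi/2}$, the equation $V=0$ reads
\[\cos v=\beta e^{-u/2}\sin(v/2).\]
Its solutions near $\pm\pi/2$ are
\[v_\pm(u)=\pm\frac\pi2-\frac{\beta e^{-u/2}}{\sqrt2}
\pm\frac{\beta^2e^{-u}}{4}+O(|\beta|^3).\]
In particular, $v_\pm'(0)=\beta/(2\sqrt2)+O(\beta^2)$ and
$v_\pm''=O(|\beta|)$. The points of the graphs nearest to $i\tau$ have
$u=O(|\beta|)$, so that
\[d_\pm(\tau)=|v_\pm(0)-\tau|\Big(1-\frac{v'_\pm(0)^2}{2}\Big)+O(|\beta|^3).\]
Consequently,
\[\mathcal R=\Big(\frac\pi2+\frac{\beta^2}{4}\Big)
\Big(1-\frac{\beta^2}{16}\Big)+O(|\beta|^3),\]
which is (\ref{second}).

\bigskip

\noindent{\bf 3. Proof of Theorem 2}

\medskip

We begin with part (a). It suffices to consider $1/2\le\theta<1$. Put
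$r_0=(1+\theta)/2$ and fix $\sigma$ with
\[\frac12<\sigma<\frac{r_0}{2\theta};\]
note that $\sigma<1$. Let $\rho(f)\le\theta\pi/n$, where $n$ is large. Then
$f\ne z^n$, so $g\not\equiv0$. By (\ref{compare}), the set
$\{z\in D:{\rm Re}\,g<0\}$ lies in $E(f)$. Lemma 2 with $\rho=\theta\pi/n$
therefore gives $\nu(r_0)\ge\sigma n$.

Using convexity and (\ref{M}) at the radius $r_1=1-1/n$, we find
\[M(r_0)\le M(r_1)(r_0/r_1)^{\sigma n}\le4n(\log n)\,r_0^{\sigma n}.\]
Since $\sigma>1/2$, the quantity
\[m:=M(r_0)\,r_0^{-n/2}\le4n(\log n)\,r_0^{(\sigma-1/2)n}\]
is exponentially small. On the circle $|z|=r_0$ we have
$|f^*-1|=|e^g-1|\le2M(r_0)$. By Cauchy's inequality,
\begin{equation}\label{low}
 |q_{n-j}|=|c_j|\le2m\qquad(1\le j\le n/2).
\end{equation}

Next, $q_0\le6m$. Otherwise $q_0>6M(1/2)$, and by (\ref{compare}) the set
$E(f)$ would contain the disk $|z|<1/2$.

By (\ref{low}), the sum in (\ref{reflect}) is at most $2$ for $j\le n/2$.
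The left-hand side of (\ref{reflect}) is unchanged when $j$ is replaced by
$n-j$. Hence
\begin{equation}\label{sym}
 |q_j+\bar q_{n-j}|\le4q_0\qquad(1\le j\le n-1).
\end{equation}
Together with (\ref{low}) and $q_0\le6m$, this gives $d(f)=\|q\|\le26m$.
Part (a) is proved.

\medskip

In part (b) we distinguish two cases.

\medskip

Case 1: $\rho(f)>3\pi/(4n)$. By Lemma 3, $\rho(f)-R_n>\pi/(4n)$, and
(\ref{stab}) holds.

\medskip

Case 2: $\rho(f)\le3\pi/(4n)$. Now $\|q\|\le e^{-cn}$ with an absolute
$c>0$, and (\ref{sym}) holds. We shall show that at least one of the $n$
petals gains a larger disk.

Take $a$ and $x$ from Lemma 3 and put
\[\eta:=x^n,\qquad z=x(1+\xi/n),\qquad G_0(\xi):=(1+\xi/n)^n.\]
By (\ref{eta}), $x\to1$ and $(\eta,G_0)\to(0,e^\xi)$. For each $n$th root
of unity $\omega$ we have
\[f(\omega z)=-1+\eta\,(G_0+Q_\omega)(\xi),\qquad
Q_\omega(\xi):=\eta^{-1}q(\omega z).\]
Thus $|f(\omega z)|^2-1=2\eta V(\xi)$, where $V$ corresponds to the pair
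$(\eta,G_0+Q_\omega)$. It follows that
\begin{equation}\label{lower}
 \rho(f)\ge\frac xn\,\mathcal R(\eta,G_0+Q_\omega).
\end{equation}

In the $\xi$-plane, the largest disk of the principal petal is centered on
the imaginary axis, and its radius $nR_n/x$ tends to $\pi/2$. It lies in the
image of the sector $|\arg z|<\pi/(2n)$, whose sides approach the lines
${\rm Im}\,\xi=\pm\pi/2$. So its center tends to $0$. For large $n$ this
disk is admissible in the definition of $\mathcal R$, and hence
\begin{equation}\label{base}
 R_n=\frac xn\,\mathcal R(\eta,G_0).
\end{equation}

Let $\xi_0$ be the point of contact for $(\eta,G_0)$ given by Lemma 4, and
put $w=x(1+\xi_0/n)=se^{i\varphi}$. Then $|w^n-1|=1$ and
$w^n=\eta(i+o(1))$. Therefore
\begin{equation}\label{w}
 s^n=2\cos n\varphi,\qquad n^{-C}\le s^n<1,\qquad
 n\varphi<\pi/2,\qquad n\varphi\to\pi/2.
\end{equation}
At the point $(\eta,G_0)$, formula (\ref{first}) becomes
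\[\mathcal R'[Q_\omega]=\frac{\ell_\omega}{\gamma\eta},\qquad
\ell_\omega:={\rm Re}\sum_{j=0}^{n-1}\mu_jq_j\omega^j,\qquad
\mu_j:={\rm Re}\,\big((1-\bar w^n)w^j\big).\]
The first relation in (\ref{w}) gives
\[\mu_j=s^j\big(\cos j\varphi-2\cos n\varphi\,\cos(n-j)\varphi\big)
=s^jS_j,\qquad S_j:=-\cos(2n-j)\varphi.\]
In particular, $|\mu_j|\le1$. For $0\le j<n/2$ and large $n$ we have
$S_j>1/2$ and
\[S_j-S_{n-j}=2\sin\frac{3n\varphi}{2}\,\sin\frac{(n-2j)\varphi}{2}
\ge\frac1{2n}.\]
Considering the two possible signs of $S_{n-j}$, we get
\begin{equation}\label{gap}
 \mu_j-\mu_{n-j}\ge s^j\min\{S_j,\,S_j-S_{n-j}\}\ge n^{-C}
 \qquad(1\le j<n/2).
\end{equation}

For even $n$, the number ${\rm Im}\,q_{n/2}$ does not enter $\ell_\omega$,
because $\omega^{n/2}=\pm1$. We separate it by writing
\[q(z)=\tilde q(z)+ibz^{n/2},\qquad b:={\rm Im}\,q_{n/2}.\]
For odd $n$ we put $b=0$ and $\tilde q=q$. We claim that
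\begin{equation}\label{claim}
 \Lambda:=\max_\omega\ell_\omega\ge n^{-C}\|\tilde q\|.
\end{equation}

The mean of $\ell_\omega$ over the $n$ roots of unity is
$\mu_0q_0\ge q_0/2\ge0$. Hence $q_0\le2\Lambda$, and the mean of
$|\ell_\omega|$ is at most $2\Lambda$. The latter mean bounds every discrete
Fourier coefficient of $\ell_\omega$, so that
\[|\mu_jq_j+\mu_{n-j}\bar q_{n-j}|\le4\Lambda\qquad(1\le j\le n-1).\]
Combining this with (\ref{sym}), we obtain
\[|\mu_j-\mu_{n-j}|\,|q_j|\le4\Lambda+4q_0\le12\Lambda.\]
By (\ref{gap}), $|q_j|\le n^C\Lambda$ for $1\le j\le n-1$, $j\ne n/2$. For
even $n$, (\ref{sym}) also gives
$|{\rm Re}\,q_{n/2}|\le2q_0\le4\Lambda$. This proves (\ref{claim}).

Fix $\omega$ with $\ell_\omega=\Lambda$. Since $\gamma\eta<1$ for large $n$,
we have $\mathcal R'[Q_\omega]\ge\Lambda$. Decompose
\[Q_\omega=\tilde Q+\beta A_n,\qquad
\tilde Q(\xi):=\eta^{-1}\tilde q(\omega z),\qquad
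A_n(\xi):=i(1+\xi/n)^{n/2},\]
where $\beta=\pm b\eta^{-1/2}$. By (\ref{eta}),
\[\|\tilde Q\|_X\le n^C\|\tilde q\|,\qquad|b|\le|\beta|\le n^C|b|,\]
so $\|\tilde Q\|_X$ and $|\beta|$ are exponentially small.

The derivatives of $\mathcal R$ up to the third order are continuous and
bounded near $(0,e^\xi)$, and $A_n\to ie^{\xi/2}$ in $X$. Thus, by
(\ref{second}), the second derivative at $(\eta,G_0)$ satisfies
$\mathcal R''[A_n,A_n]\to2\kappa$. Taylor's formula and (\ref{claim}) now
give, for large $n$,
\begin{align*}
 \mathcal R(\eta,G_0+Q_\omega)-\mathcal R(\eta,G_0)
 &\ge\Lambda+(\kappa-o(1))\beta^2
   -C\|\tilde Q\|_X\big(|\beta|+\|\tilde Q\|_X\big)\\
 &\ge\big(n^{-C}-n^Ce^{-cn}\big)\|\tilde q\|+\frac{\kappa}{2}\,b^2.
\end{align*}
Finally, $d(f)^2\le2(\|\tilde q\|+b^2)$, because $\|\tilde q\|\le1$. In view
of (\ref{lower}) and (\ref{base}), we conclude that
\[\rho(f)-R_n\ge n^{-C}d(f)^2.\]
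This is (\ref{stab}), and the proof of Theorem 2 is finished.

\smallskip

{\bf Remark 4.} The argument also locates the disk. In Case 2 it is an
exponentially small perturbation of a largest disk in one of the petals of
$z^n-1$. By (\ref{eta}), its center lies within $O((\log n)/n)$ of the unit
circle.

\end{document}
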